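\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lane}{\mathsf{lane}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\emp}{\mathsf{empty}}
\newcommand{\clo}{\mathsf{closed}}
\newcommand{\flag}{\mathsf{flag}}
\newcommand{\tp}{\mathsf{top}}

\begin{document}

\title{Symmetric Strategy Improvement is PSPACE-Hard\\ for Every Switching Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmetric strategy improvement updates the strategies of both players together, and each player accepts only those profitable switches that belong to a best response to the other. We show that this restriction lets the game control the algorithm. Every polynomial space computation can be compiled into a parity game with a marked edge, such that every run switches this edge if the computation accepts and no run does if it rejects. Predicting the algorithm is therefore PSPACE-hard for all switching rules at once, although parity games can be solved in polynomial time. The clock of our construction also shows that the generalised algorithm of van Dijk, Loho, and Maat needs exponentially many iterations under every switching rule.
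\end{abstract}

\section{Introduction}

In a parity game, Player Max and Player Min push a token through a finite coloured graph, and the highest colour that recurs decides who wins. These games underlie model checking and synthesis, and they reduce to mean-payoff and discounted games.

Their complexity has recently been settled. After the quasi-polynomial algorithm of Calude et al.~\cite{calude}, OpenAI gave a polynomial time search that solves all three classes \cite{openai,fearnley}. Its degree is high: the best bound stated by Comin \cite{comin} for $n$ vertices, $m$ edges, and $d$ colours is $O(m+n^{40}(d+1))$. It therefore still matters whether one of the simple algorithms that are fast in practice can be made efficient.

Strategy improvement \cite{vj} is the traditional candidate. It repeatedly applies profitable switches to the strategy of one player, and a \emph{switching rule} decides which ones. Friedmann \cite{friedmann} constructed games that trap the popular rules for exponentially long, and there are now lower bounds for whole classes of rules \cite{dlmm}. Some rules are intractable in a stronger sense: it is PSPACE-complete to decide whether they ever switch a given edge. This is known for the switch-all rule \cite{fs-all}, and there are corresponding results for pivot rules of the simplex method \cite{apr,fs-simplex}. Such results have to depend on the rule. Classic strategy improvement can always switch to an edge of the optimal strategy, and that rule is now computable in polynomial time.

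Schewe, Trivedi, and Varghese \cite{stv} proposed to let the two players advise each other. Their symmetric algorithm keeps a strategy for each player, and it applies a profitable switch only if the switch agrees with the best response to the opponent's strategy. They showed that it escapes Friedmann's traps, and they asked for traps that catch both players together. Van Dijk, Loho, and Maat \cite{dlm} found such traps, which work for every switching rule. They also introduced a generalised algorithm with weaker advice, which escapes these traps, and proved an exponential lower bound for it under the switch-all rule. This left room for a better rule.

We prove two results. First, no rule makes the generalised algorithm polynomial, even on games of out-degree two (Theorem~\ref{thm:trap}). Second, and this is the main result, the algorithm of \cite{stv} can be forced to carry out an arbitrary polynomial space computation (Theorem~\ref{thm:pspace}). A single reduction works for all runs. It thus covers rules that are randomised, that remember the history, or that know the optimal strategies. We are not aware of an earlier PSPACE-hardness result for an improvement algorithm that is independent of the rule.

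The difficulty is that a rule may postpone any switch for as long as another one is available. The construction therefore cannot rely on timing, and every step must be acknowledged before the next becomes possible, as in an asynchronous circuit \cite{muller}. We take the ladder of two rails with edges back to its top from \cite{dlm}, and circuit iteration as the source of hardness from \cite{apr,fs-simplex,fs-all}. The new parts are the gadgets that enforce the acknowledgements, and a memory that survives all orders in which a rule may proceed.

\section{Preliminaries}

A game is a finite directed graph whose vertices are partitioned between Max and Min, in which every vertex has a successor, together with an injective colouring $\phi$. Strategies are positional. We write $\sigma$ for a strategy of Max, $\tau$ for a strategy of Min, and $G_\sigma$, $G_\tau$ for the graphs in which the respective player keeps only the chosen edges.

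\begin{definition}[Sink Games]
A \emph{sink game} has a vertex $\top$ of colour $1$ whose only edge is a loop, and all other colours are larger. A strategy $\sigma$ is \emph{admissible} if $\top$ is reachable from every vertex in $G_\sigma$ and the highest colour of every other cycle of $G_\sigma$ is even. Admissibility of $\tau$ is defined in the same way with odd in place of even.
\end{definition}

\begin{definition}[Valuation]
Let $w(\top)=0$ and $w(v)=(-N)^{\phi(v)}$ for $v\neq\top$. For admissible $\sigma$ and $\tau$, let $\ell(v)$ be the least weight of a path from $v$ to $\top$ in $G_\sigma$, and let $u(v)$ be the greatest weight of such a path in $G_\tau$.
\end{definition}

Thus $\ell(v)-w(v)$ equals $\ell(\sigma(v))$ at a vertex of Max, and the minimum of $\ell$ over the successors at a vertex of Min. Likewise, $u(v)-w(v)$ equals $u(\tau(v))$ at a vertex of Min, and the maximum of $u$ over the successors at a vertex of Max.

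Optimal paths are simple. For every $N\ge2$, two simple paths are compared by the highest colour that lies on just one of them. This is the valuation of V\"oge and Jurdzi\'nski \cite{vj} used in \cite{stv}. Distinct vertices have distinct values under $\ell$, and likewise under $u$. We regard weights as polynomials in a large $N$ and write $o(W)$ for a polynomial of lower degree than $W$.

\subsection{The Symmetric Strategy Improvement Algorithm}

\begin{definition}[Switches]
An edge $(v,v')$ of Max is \emph{profitable} if $\ell(v')>\ell(\sigma(v))$. It is \emph{advised} if $v'$ maximises $u$ among the successors of $v$, and \emph{weakly advised} if $u(v')\ge u(\sigma(v))$. An edge $(v,v')$ of Min is profitable if $u(v')<u(\tau(v))$, advised if $v'$ minimises $\ell$, and weakly advised if $\ell(v')\le\ell(\tau(v))$.
\end{definition}

The advised edges form the optimal counter strategies $\sigma^c_\tau$ and $\tau^c_\sigma$.

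\begin{algorithm}[h]
\caption{\label{alg}Symmetric strategy improvement}
start with admissible strategies $\sigma$ and $\tau$\\
\While{some edge is profitable and advised}{
choose a non-empty set of such edges, at most one for each vertex\\
switch $\sigma$ and $\tau$ to these edges}
\end{algorithm}

The \emph{generalised} algorithm \cite{dlm} uses weakly advised edges instead. A \emph{run} is an execution with arbitrary choices in line 3, so every run of Algorithm~\ref{alg} uses only switches that the generalised algorithm allows. A \emph{time} is a position in a run, and a switch made at a time takes effect at the next one.

We use the following known facts about both algorithms \cite{vj,stv,dlm}. The strategies remain admissible, $\ell$ never decreases, and $u$ never increases. Every run is finite and ends with optimal strategies, so that $\ell=u$ at its end.

\section{A Trap for All Switching Rules}
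\label{sec:trap}

The trap consists of stages $0,\dots,n$, where $n\ge2$, and a \emph{head} with a distinguished vertex $X$. Stage $i$ has two \emph{rails} $x_i^0=a_i$ and $x_i^1=b_i$. The rails $a_0$ and $b_0$ have odd and even colour, respectively, and lead to $\top$. For $1\le i\le n$ and $r\in\{0,1\}$ there are the following vertices.

\begin{center}
\begin{tabular}{l|lll}
vertex & owner & successors & colour\\\hline
$a_i$ & Min & $s_i^0,\ s_i^1$ & odd\\
$b_i$ & Min & $o_i^0,\ o_i^1$ & even\\
$s_i^r$ & Max & $x_{i-1}^r,\ t_i^r$ & even\\
$t_i^r$ & Max & $x_{i-1}^{1-r},\ X$ & odd\\
$o_i^r$ & Min & $x_{i-1}^r,\ s_i^r$ & any
\end{tabular}
\end{center}

The rails have higher colours than all other vertices, including those of the head, and both rails of stage $i-1$ have higher colours than both rails of stage $i$. Every $t$-vertex has a higher colour than every $s$-vertex, and every $s$-vertex a higher colour than every $o$-vertex. Let $W_i=\min(|w(a_i)|,w(b_i))$.

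The vertex $s_i^r$ \emph{selects} $r$ if it moves to $x_{i-1}^r$, and it selects $1-r$ if it moves to $t_i^r$. The vertex $b_i$ selects $r$ if it moves to $o_i^r$. Stage $i$ is \emph{settled for $r$} if $s_i^0$ and $s_i^1$ select $r$ and $b_i$ selects $1-r$.

Let $\ell_i^-$ and $\ell_i^+$ be the smaller and the larger $\ell$-value of the two rails of stage $i$, and let $\lambda_i\in\{0,1\}$ be the index of the rail with the larger one. Define $u_i^-$, $u_i^+$, and $\mu_i$ in the same way from $u$. Note that $\lambda_0=\mu_0=1$. We say that $b_i$ is \emph{down} if it selects $1-\mu_{i-1}$.

We maintain two conditions. The second is a requirement on the head.
\begin{itemize}
\item[(R)] Every $o_i^r$ moves to its rail, and $t_i^r$ moves to its rail whenever $s_i^r$ moves to $t_i^r$.
\item[(H)] $\ell(X)\le\ell_n^-+o(W_n)$, and $u(X)=u(x_n^q)+o(W_n)$ for some $q\in\{0,1\}$.
\end{itemize}
The head is \emph{down} if (H) holds with $q=1-\mu_n$.

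\subsection{Valuations and switches}

Under (R), the following equations hold up to $o(W_i)$:
\begin{equation}\label{eq:stage}
\begin{aligned}
\ell(a_i)&=w(a_i)+\begin{cases}\ell_{i-1}^+&\text{if $s_i^0$ and $s_i^1$ select $\lambda_{i-1}$,}\\ \ell_{i-1}^-&\text{otherwise,}\end{cases}\\
\ell(b_i)&=w(b_i)+\ell_{i-1}^-,\\
u(a_i)&=w(a_i)+\max\bigl(u_{i-1}^+,u(X)\bigr),\\
u(b_i)&=w(b_i)+u(x_{i-1}^r)\qquad\text{if $b_i$ selects $r$.}
\end{aligned}
\end{equation}
In particular, the choice of Min at $a_i$ is irrelevant. For $j\ge i$ we obtain, again up to $o(W_i)$,
\begin{equation}\label{eq:chain}
\ell_j^-=\ell_i^-,\qquad \ell_j^+\le\ell_i^+,\qquad u_j^-\ge u_i^-,\qquad u_j^+\ge u_i^+ .
\end{equation}

\begin{lemma}\label{lem:leaders}
Assume (R) and (H). Then $\ell_i^+-\ell_i^-$ and $u_i^+-u_i^-$ are at least $W_i-o(W_i)$ for all $i$. For $i\ge1$, we have $\lambda_i=0$ exactly if $s_i^0$ and $s_i^1$ select $\lambda_{i-1}$, and $\mu_i=0$ exactly if $b_i$ is down.
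\end{lemma}

\begin{proof}
The claims about $\ell$ follow from \eqref{eq:stage} by induction on $i$, as the weights of stage $i$ are $o(W_{i-1})$.

For $u$, we first show $u(X)\le u_i^++o(W_i)$ by downward induction, starting from (H). If this holds for $i$, then $w(a_i)+u(X)$ is below $u_i^+$ by at least $W_i-o(W_i)$. So \eqref{eq:stage} gives
\[
u_i^+\le u_{i-1}^++w(b_i)+o(W_i),
\]
and the bound for $i-1$ follows.

Now use upward induction. If $b_i$ is not down, then $u(b_i)=u_{i-1}^++w(b_i)+o(W_i)$. Hence $u_{i-1}^+$ and $u(X)$ are both at most $u(b_i)+o(W_i)$, and $u(a_i)\le u(b_i)+w(a_i)+o(W_i)$. If $b_i$ is down, then $u(a_i)-u(b_i)\ge u_{i-1}^+-u_{i-1}^--o(W_{i-1})$.
\end{proof}

\begin{lemma}\label{lem:switches}
Assume (R) and (H). An iteration of the generalised algorithm preserves (R) and satisfies the following.
\begin{enumerate}
\item If $s_i^0$ or $s_i^1$ is switched, then it is switched to select $\lambda_{i-1}$.
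\item If $s_i^r$ is switched to select $r$, then $\mu_{i-1}=r$. If in addition $b_i$ is not down, then $b_{i+1},\dots,b_n$ and the head are down.
\item If $b_i$ is switched to select $1-r$, then $\mu_{i-1}=r$ and $s_i^{\lambda_{i-1}}$ selects $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u(s_i^r)\ge w(s_i^r)+u(x_{i-1}^r)>u(x_{i-1}^r)$, the vertex $o_i^r$ has no profitable switch.

By (H) and \eqref{eq:chain}, $\ell(X)\le\ell_i^-+o(W_i)$. By \eqref{eq:stage}, $\ell(X)$ is therefore below $\ell_{i-1}^+$ by at least $W_i-o(W_i)$. It is below $\ell_{i-1}^-$ by as much unless both $s$-vertices select $\lambda_{i-1}$. In either case it is below every rail that one of them currently selects. So $t_i^r$ is not switched to $X$ while $s_i^r$ uses it, and $s_i^r$ is not switched to $t_i^r$ while $t_i^r$ moves to $X$. The two switches cannot occur together either, as the first requires $\lambda_{i-1}=r$ and the second $\lambda_{i-1}=1-r$. This proves that (R) is preserved, and it proves claim 1.

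For claim 2, weak advice requires
\[
u(x_{i-1}^r)\ge w(t_i^r)+\max\bigl(u(x_{i-1}^{1-r}),u(X)\bigr).
\]
This implies $\mu_{i-1}=r$ and $u(X)\le u_{i-1}^++o(W_i)$. Suppose that $b_i$ is not down. If the head is not down, then $u(X)\ge u_i^+-o(W_i)$ by \eqref{eq:chain}. If some $b_j$ with $j>i$ is not down, then $u_j^-\ge u_{j-1}^+-o(W_{j-1})$, and (H) and \eqref{eq:chain} give the same bound. But $u_i^+=u_{i-1}^++w(b_i)+o(W_i)$, a contradiction.

For claim 3, profitability gives $\mu_{i-1}=r$. Let $q=\lambda_{i-1}$. As $w(s_i^{1-q})>0$, we have $\ell(o_i^{1-q})=w(o_i^{1-q})+\ell_{i-1}^-$ whatever $s_i^{1-q}$ selects. If $s_i^q$ selects $q$, then $\ell(o_i^q)=w(o_i^q)+\ell_{i-1}^+$, which is larger. Otherwise
\[
\ell(o_i^q)=w(o_i^q)+w(s_i^q)+w(t_i^q)+\ell_{i-1}^-,
\]
which is smaller, because the odd colour of $t_i^q$ dominates. So the successor $o_i^{1-r}$ has the smaller $\ell$-value exactly if $s_i^q$ selects $r$.
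\end{proof}

\subsection{Counting}

Each head will come with its own notion of being settled for $0$ or for $1$. Initially, the head and the stages $1,\dots,n$ are settled for $0$, except that $s_1^0$ selects $1$. All $t$- and $o$-vertices move to their rails.

In both of our heads, the initial graphs $G_\sigma$ and $G_\tau$ have no cycle inside the head. Then $G_\sigma$ has no cycle except the loop at $\top$. Every other simple cycle of $G_\tau$ descends from $X$ to some $a_j$ and returns through $t_j^0$ or $t_j^1$, so its highest colour is that of $a_j$. The initial strategies are therefore admissible.

The \emph{opening} of a run consists of the times up to and including the one at which $s_1^1$ is first switched. As long as (H) holds, Lemma~\ref{lem:switches} shows that the selections in stage $1$ do not change during the opening. Hence
\begin{equation}\label{eq:opening}
\lambda_1=\mu_1=1,\qquad \ell_1^\pm=w(a_0)+o(W_0),\qquad u_1^\pm\ge w(b_0)-o(W_0).
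\end{equation}
In particular $\ell\ne u$, so the run cannot stop before $s_1^1$ is switched.

A \emph{pass in direction $r$} is an interval of times at whose start the head is settled for $1-r$, and in which neither $\lambda_n$ nor $\mu_n$ changes from $r$ to $1-r$. It is \emph{complete} if the head is settled for $r$ at its end. Our last requirement on the head is the following.
\begin{itemize}
\item[(P)] At every time of a pass in direction $r$ at which $\mu_n=r$ and the head is down, we have $\lambda_n=r$ and the head is settled for $r$.
\end{itemize}

\begin{lemma}\label{lem:count}
Let (H) and (P) hold on an initial segment of the opening. This segment is a union of consecutive passes, each starting at the last time of the previous one, and all but the last are complete. If $s_2^1$ is switched in the segment, then $2^{n-2}$ passes are complete by that time. If the segment is the whole opening, then $s_2^1$ is switched in it and there are $2^{n-1}$ complete passes.
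\end{lemma}

\begin{proof}
Regard the head as stage $n+1$. We prove the following claim for $i=n+1,n,\dots,2$.

\emph{Let $I$ be an interval of the segment at whose start stage $i$ is settled for $1-r$ and all later stages are settled for $0$. Suppose that neither $\lambda_{i-1}$ nor $\mu_{i-1}$ changes from $r$ to $1-r$ in $I$. Then $I$ is a union of consecutive passes, all but the last complete. Call a time quiet if $\mu_{i-1}=r$ and $b_i,\dots,b_n$ and the head are down. If $I$ ends at a quiet time, then at this time $\lambda_{i-1}=r$, stage $i$ is settled for $r$, the later stages are settled for $0$, and $2^{n+1-i}$ passes are complete.}

For $i=n+1$ this is (P). Let $i\le n$, and let $I'$ be the part of $I$ up to and including the time at which $s_i^r$ is first switched. During $I'$, the vertex $s_i^r$ selects $1-r$. So does $s_i^{1-r}$ as long as $\lambda_{i-1}=1-r$, by Lemma~\ref{lem:switches}(1). Thus $s_i^{\lambda_{i-1}}$ selects $1-r$ throughout $I'$, and $b_i$ is not switched, by Lemma~\ref{lem:switches}(3).

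By Lemma~\ref{lem:leaders}, during $I'$ we have $\lambda_i=1$ exactly if $\lambda_{i-1}=r$, and $\mu_i=1$ exactly if $\mu_{i-1}=r$. The claim for stage $i+1$ therefore applies to $I'$ with direction $1$. If $s_i^r$ is not switched in $I$, then no time is quiet for stage $i$ and we are done.

Otherwise, at the last time of $I'$ we have $\lambda_{i-1}=\mu_{i-1}=r$, and $b_i$ is not down. By Lemma~\ref{lem:switches}(2), this time is quiet for stage $i+1$. So $2^{n-i}$ passes are complete, stage $i+1$ is settled for $1$, and the later stages are settled for $0$.

From this time on, $\lambda_{i-1}=\mu_{i-1}=r$. The $s$-vertices of stage $i$ can only be switched to $r$, and $b_i$ only to $1-r$. Hence neither $\lambda_i$ nor $\mu_i$ changes from $0$ to $1$, and the claim for stage $i+1$ applies to the rest of $I$ with direction $0$. If $I$ ends at a time that is quiet for stage $i$, then $\mu_i=0$ and this time is quiet for stage $i+1$. So another $2^{n-i}$ passes are complete and $\lambda_i=0$. By Lemma~\ref{lem:leaders}, stage $i$ is settled for $r$. This proves the claim.

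Apply the claim with $i=2$ and $r=1$, using \eqref{eq:opening}. The last time of the opening is quiet for stage $2$, by Lemma~\ref{lem:switches}(2) for $s_1^1$.
\end{proof}

\begin{theorem}\label{thm:trap}
For every $n\ge2$ there is a parity game with $8n+4$ vertices and out-degree at most two, with initial strategies, on which every run of the generalised algorithm has at least $2^{n-1}$ iterations.
\end{theorem}

\begin{proof}
Let the head be a single vertex $X$ of Min with successors $a_n$ and $b_n$. It is settled for $r$ if it moves to $x_n^{1-r}$. Condition (H) is immediate. Condition (P) holds because $X$ is switched to $x_n^{1-r}$ only if $\lambda_n=\mu_n=r$. Every complete pass contains a switch of $X$, so Lemma~\ref{lem:count} gives the bound.
\end{proof}

\section{Computing Inside the Trap}
\label{sec:machine}

We now consider Algorithm~\ref{alg} and build a head that computes. It simulates a \emph{network} with Max gates $g$ and Min gates $h$, in which every gate has at least one input and all its inputs are gates of the other player. A pass in direction $1$ will set every Min gate to the NAND of its inputs. A pass in direction $0$ will do the same for the Max gates.

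We write $L_r=\ell(x_n^r)$, $U_r=u(x_n^r)$, $\lambda=\lambda_n$, and $\mu=\mu_n$. The colours of the head fall into classes $0,\dots,9$, with every colour of a class below every colour of the next. Vertices have class $0$ unless stated otherwise. The symbol $[j]$ stands for the absolute weight of some vertex of class $j$, and $\approx$, $\lesssim$, $\gtrsim$ ignore weights of class $0$.

\paragraph{Lanes.}
The gadget $\lane(r,j,k)$ has an entry vertex of Max with two successors. The first is a vertex of Min, with an even colour of class $j$ and successors $x_n^r$ and $\top$. The second has an odd colour of class $k$ and the single successor $x_n^r$. The entry moves to the first successor, which moves to $\top$. While $L_r$ is far below $0$ and $U_r$ far above it, neither has a profitable switch, and the entry has the values
\[
\ell\approx L_r+[j],\qquad u\approx U_r-[k].
\]
A lane thus lets us set the two offsets independently. We use these lanes, each identified with its entry:
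\[
\begin{array}{ll@{\qquad}ll}
\zero&=\lane(0,1,2),&\zero'&=\lane(0,2,1),\\
\one&=\lane(0,3,4),&\one'&=\lane(0,4,3),\\
\emp&=\lane(1,1,7),&\emp'&=\lane(1,7,1),\\
\clo&=\lane(1,8,4),&\clo'&=\lane(1,4,8),\\
\flag_r&=\lane(r,5,5),&\tp_r&=\lane(r,9,9).
\end{array}
\]

\paragraph{Gates and ports.}
Every gate $g$ or $h$ has a \emph{port} $\hat g$ or $\hat h$, through which it is read. The remaining vertices of the head are as follows.

\begin{center}
\begin{tabular}{l|l||l|l}
Max & successors & Min & successors\\\hline
$g$ & $\zero,\ e_g,\ \emp,\ z$ & $h$ & $\zero',\ e_h,\ \emp',\ z'$\\
$e_g$ & $\one$, ports of the inputs of $g$ & $e_h$ & $\one'$, ports of the inputs of $h$\\
$\hat g$ & $g,\ \clo,\ y$ & $\hat h$ & $h,\ \clo',\ y'$\\
$F$ & $\flag_0,\ \flag_1$, all $\hat h$ & $F'$ & $\flag_0,\ \flag_1$, all $\hat g$\\
$y$ & all $h$ & $y'$ & all $g$\\
$z$ & $F'$ & $z'$ & $F$\\\hline
$X$ & all $h$, all $\hat h$, $F'$, $T$ & $T$ & $\tp_0,\ \tp_1$, all $g$, all $\hat g$, $F$
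\end{tabular}
\end{center}

The vertices $y$ and $z$ have odd colours of classes $3$ and $6$, and $y'$ and $z'$ have even colours of these classes. Apart from $X$ and $T$, the two halves are mirror images. The mirror exchanges the players, exchanges $\ell$ with $-u$, and exchanges the two directions.

The gates, the ports, $F$, $F'$, and $T$ are the \emph{selectors}. Initially $e_g$ and $e_h$ move to their lanes, and $X$, $y$, $y'$ move arbitrarily. A gate $g$ \emph{holds $0$} if it moves to $\zero$, \emph{holds $1$} if it moves to $e_g$, and is \emph{empty} if it moves to $\emp$. A port $\hat g$ is \emph{open} if it moves to $g$ and \emph{closed} if it moves to $\clo$. The same terms apply to $h$ and $\hat h$. A selector is \emph{on rail $r$} if following the current choices leads from it to a lane of $x_n^r$.

The head is \emph{settled for $0$} if every $g$ holds a value, every $\hat g$ is open, every $h$ is empty, every $\hat h$ is closed, $F$ is on rail $0$, and $F'$ and $T$ are on rail $1$. It is \emph{settled for $1$} if every $h$ holds a value, every $\hat h$ is open, every $g$ is empty, every $\hat g$ is closed, $F$ is on rail $1$, and $F'$ and $T$ are on rail $0$. In a settled head, all selectors lead to lanes, so $G_\sigma$ and $G_\tau$ have no cycle inside the head.

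\subsection{Correctness}

\begin{lemma}\label{lem:wiring}
During the opening, the lanes have the values stated above, the vertices $e_g$ and $e_h$ are not switched, no gate moves to $z$ or $z'$, and $F$, $F'$, $T$ move only to lanes. Moreover, (H) holds.
\end{lemma}

\begin{proof}
We use induction on time, together with (R) and \eqref{eq:opening}. By \eqref{eq:chain} and \eqref{eq:opening}, $L_r=w(a_0)+o(W_0)$ and $U_r\ge w(b_0)-o(W_0)$. So the lanes behave as stated. As $\ell$ takes the minimum at vertices of Min, and $u$ the maximum at vertices of Max, we have
\begin{align}
\ell(h),\ell(\hat h)&\lesssim\min(L_0+[2],\,L_1+[7]),& \ell(\hat h)&\lesssim L_1+[4],& \ell(F')&\lesssim\min\nolimits_r L_r+[5],\label{eq:low}\\
u(g),u(\hat g)&\gtrsim\max(U_0-[2],\,U_1-[7]),& u(\hat g)&\gtrsim U_1-[4],& u(F)&\gtrsim\max\nolimits_r U_r-[5].\label{eq:high}
\end{align}
By \eqref{eq:low}, $\ell(\hat h)$ is less than $L_0+[3]$, and less than $L_r+[5]$ for both $r$. So no port is profitable for $e_g$ or $F$. Also $\ell(z)\lesssim\min_r L_r+[5]-[6]$ is below every lane, so $z$ is not profitable for $g$. The mirror statements follow from \eqref{eq:high}. By \eqref{eq:high}, every selector of Max has a $u$-value above $U_r-[9]$ for both $r$, so none is profitable for $T$.

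Every selector of Min has an $\ell$-value of at most $\ell_n^-+o(W_n)$, which gives the first part of (H). An optimal path from $X$ in $G_\tau$ is simple, so it collects weight $o(W_n)$ before it leaves the head. Since $u(X)\gtrsim u(T)\gtrsim u_n^--[9]$, it leaves the head through a rail of stage $n$. This gives the second part.
\end{proof}

\begin{lemma}\label{lem:pass}
In a pass in direction $1$ during the opening, every selector is switched at most once, and only when $\lambda=\mu=1$. The only possible switches of selectors are these:
\begin{enumerate}
\item $h$ takes the NAND of the values that its inputs held at the start of the pass;
\item $\hat h$ opens, provided that $h$ holds a value;
\item $\hat g$ closes, provided that no $h$ is empty;
\item $F'$ moves to rail $0$, provided that no $\hat g$ is open;
\item $g$ becomes empty, provided that $F'$ is on rail $0$;
\item $F$ moves to rail $1$;
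\item $T$ moves to rail $0$, provided that all selectors of Max are on rail $1$.
\end{enumerate}
In direction $0$, the mirror images of items 1--6 hold, and $T$ moves to rail $1$ only if all selectors of Max are on rail $0$. In particular, (P) holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:leaders}, the differences $|L_0-L_1|$ and $|U_0-U_1|$ dominate all weights of the head. We use induction on time. The hypothesis has four consequences.
\begin{itemize}
\item If $\lambda=0$ or $\mu=0$, then no selector has been switched in this pass.
\item If some $h$ is empty, then all $\hat g$ are open.
\item If $\hat g$ is open, then $g$ still holds its original value.
\item If $\hat h$ is open, then $h$ holds a value.
\end{itemize}
We go through the selectors, omitting the successors excluded by Lemma~\ref{lem:wiring}.

\emph{An empty gate $h$.} Its successors $\zero'$ and $e_h$ are profitable only if $\mu=1$. All ports $\hat g$ are open. So $\ell(e_h)\approx L_0+[1]$ if some input holds $0$, and $\ell(e_h)\approx L_0+[3]$ otherwise. Since $\ell(\zero')\approx L_0+[2]$ and $\ell(\emp')\approx L_1+[7]$, one of $\zero'$ and $e_h$ is advised only if $\lambda=1$, and it is the one in item 1.

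\emph{A gate $h$ that holds a value.} Here $\lambda=\mu=1$, and the only switch that can be profitable leads from $\zero'$ to $e_h$. If $h$ holds $0$, then all its inputs held $1$. Each of their ports is closed or has $\ell$-value $\approx L_0+[3]$. Thus $\ell(e_h)>\ell(\zero')$, and $e_h$ is not advised.

\emph{A port $\hat h$.} By \eqref{eq:high}, $u(y')\gtrsim\max(U_0-[2],U_1-[7])+[3]$. This exceeds the $u$-value of the current successor, which is $\approx U_1-[8]$ if the port is closed and $\lesssim U_0-[1]$ if it is open. So $y'$ is not profitable. Opening is not profitable while $h$ is empty, as $u(h)\approx U_1-[1]$. Closing again is not profitable, as $\mu=1$.

\emph{A port $\hat g$.} By \eqref{eq:low}, $\ell(y)\lesssim\min(L_0+[2],L_1+[7])-[3]$. This is below both $L_0+[1]$ and $L_1+[8]$, so $y$ is not profitable. Closing is profitable only if $\lambda=1$. It is advised only if $\mu=1$, as $u(g)\gtrsim U_0-[2]$. It is not advised while some $h$ is empty, for then
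\[
u(y)\gtrsim U_1-[1]-[3]>U_1-[4]\approx u(\clo).
\]
Opening again is not profitable, as $\lambda=1$ implies $\ell(g)\lesssim L_1+[1]<L_1+[8]$.

\emph{A gate $g$ that holds a value.} The successor $e_g$ is not advised. Indeed, if $\mu=0$, then all $\hat h$ are closed and $u(e_g)\approx U_0-[4]<u(\zero)$. If $\mu=1$, then every $\hat h$ has $u$-value $\lesssim U_1-[8]$, and $u(e_g)<u(\emp)$. A switch from $e_g$ to $\zero$ is not profitable. A switch to $\emp$ is profitable only if $\lambda=1$, and advised only if $\mu=1$. It is not advised while $F'$ is on rail $1$, for then
\[
u(z)\approx U_1-[5]-[6]>U_1-[7]\approx u(\emp).
\]

\emph{An empty gate $g$.} It has no profitable switch, as $\lambda=1$.

\emph{The vertices $F$, $F'$, and $T$.} A switch of $F$ to rail $r$, or of $F'$ or $T$ to rail $1-r$, is profitable and advised only if $\lambda=\mu=r$. Hence each is switched at most once. An open port $\hat g$ has $\ell$-value $\lesssim L_0+[3]$, so $\flag_0$ is not advised for $F'$ while such a port exists. A selector of Max on rail $r$ has $\ell$-value $\lesssim L_r+[8]$, so $\tp_r$ is not advised for $T$ while such a selector exists.

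This proves the list for direction $1$. The argument for $T$ is the same in direction $0$. No other selector has $T$ or $X$ as a successor, so the rest of direction $0$ is the mirror image.

Finally, suppose that $\mu=r$ and the head is down in a pass in direction $r$. As $u(X)$ is the maximum over the selectors of Min, all of them are on rail $1-r$. In particular $T$ has been switched. So $\lambda=r$ and all selectors of Max are on rail $r$. By the list, the head is settled for $r$.
\end{proof}

\subsection{The reduction}

The following problem is PSPACE-hard: given a monotone circuit $C:\{0,1\}^k\to\{0,1\}^k$ and $\xi\in\{0,1\}^k$ with $\xi_1=0$, decide whether the first bit of $C^t(\xi)$ is $1$ for some $t$. To see this, let $C$ compute the next configuration of a space-bounded Turing machine, with the first bit signalling acceptance. Storing every bit together with its negation makes $C$ monotone. It suffices to consider $t\le2^k$.

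Arrange $C$ in layers $0,\dots,D$, such that every gate is an AND or an OR of one or two gates of the previous layer, and identify layer $D$ with layer $0$. These are the Max gates. Insert Min gates according to
\[
p\wedge p'=\mathrm{NAND}(\mathrm{NAND}(p,p')),\qquad p\vee p'=\mathrm{NAND}(\mathrm{NAND}(p),\mathrm{NAND}(p')).
\]
Initially, the Max gates of layers $0,\dots,D-1$ hold their values in the evaluation of $C$ on $\xi$. An \emph{update} is a complete pass in direction $1$ followed by one in direction $0$. By induction on $t$, after $t$ updates of the network, layer $j$ holds its values in the evaluation of $C$ on $C^{\lceil(t-j)/D\rceil}(\xi)$. Let $g^*$ be the first gate of layer $0$. It receives the value $1$ within $D2^k$ updates in a positive instance, and never in a negative one. We choose $n=k+\lceil\log_2D\rceil+3$.

After the opening, the lanes cease to work, and we have to prevent a false signal. We replace the edge from $g^*$ to $e_{g^*}$ by an edge to a new vertex $c$ of Min, of class $0$. Its successors are $e_{g^*}$ and $a_0$, and it initially moves to $e_{g^*}$. The \emph{marked edge} is $(g^*,c)$.

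\begin{lemma}\label{lem:marked}
In a positive instance, every run switches the marked edge. In a negative instance, no run does.
\end{lemma}

\begin{proof}
Consider the opening up to the first time at which the marked edge is switched, if there is one. Here $g^*$ never holds $1$, so $\ell(c)$ does not enter the value of any other vertex. We have $u(c)\approx u(e_{g^*})$ while $c$ moves to $e_{g^*}$. If $c$ is switched, then $u(c)\approx w(a_0)$ from then on, and $c$ is not advised for $g^*$. The proofs of Lemmas~\ref{lem:wiring} and~\ref{lem:pass} therefore apply with one change: once $c$ has been switched, $g^*$ takes the value $0$ whatever its inputs hold. Lemma~\ref{lem:count} applies as well.

Let the instance be positive, and suppose that the marked edge is never switched. Up to the time at which $s_2^1$ is switched, \eqref{eq:stage} and \eqref{eq:chain} give
\[
\ell(e_{g^*})\le\ell_2^++o(W_2)=w(a_0)+w(a_1)+o(W_1)<\ell(a_0).
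\]
So $a_0$ is not advised for $c$, and the network is simulated faithfully. By Lemma~\ref{lem:count}, $2^{n-3}\ge D2^k$ updates are complete by that time. Then $g^*$ has received the value $1$, a contradiction.

Let the instance be negative. Then $0$ is always the correct value of $g^*$, so the simulation is faithful whether or not $c$ is switched. By Lemma~\ref{lem:pass}, the marked edge is not switched during the opening. At the first time after the opening, $s_1^0$ and $s_1^1$ both select $1$. Now \eqref{eq:stage} and \eqref{eq:chain} give $\ell_n^-=w(a_0)+w(b_1)+o(W_1)$. As $g^*$ moves to a lane,
\[
\ell(g^*)\ge w(a_0)+w(b_1)-o(W_1).
\]
This bound persists, because $\ell$ never decreases. On the other hand, $\ell(c)\le w(c)+w(a_0)$ at all times. So the marked edge is never profitable again.
\end{proof}

The game has polynomial size and can be built in polynomial time. We have thus proved the main result.

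\begin{theorem}\label{thm:pspace}
For every language in PSPACE, there is a polynomial time algorithm that maps a word to a parity game, a pair of initial strategies, and an edge, with the following property. If the word is in the language, then every run of symmetric strategy improvement switches the edge. Otherwise no run does.

Consequently, for every switching rule it is PSPACE-hard to decide whether symmetric strategy improvement switches a given edge. The problem is PSPACE-complete for every deterministic rule that works in polynomial space.
\end{theorem}

Membership in PSPACE holds because a run can be simulated by storing the current strategies and the memory of the rule.

Theorems~\ref{thm:trap} and~\ref{thm:pspace} also hold for discounted games. Give every vertex $v$ the reward $w(v)$ with $N=2$. Choose the discount factor so close to $1$ that two conditions hold. The discounted value of a simple path to $\top$ differs from its weight by less than $1/2$. The value of a lasso that ends in another cycle has the sign of that cycle and exceeds all these values in absolute value. Polynomially many bits suffice for this. For admissible strategies, the discounted valuations then order the vertices as $\ell$ and $u$ do, so the runs are the same.

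\section{Discussion}

Advice from the opponent was introduced to keep strategy improvement out of traps. Our results show what it costs. Classic strategy improvement always has a short run, and such a run can now be found in polynomial time. With advice, all short runs disappear, even under the weaker advice of the generalised algorithm. For the original algorithm, no rule produces a run that can be predicted in polynomial time unless P equals PSPACE.

These results are negative, and they do not lower the degree of the known polynomial algorithms. As in the earlier lower bounds, the initial strategies are part of the instance. We have also not proved Theorem~\ref{thm:pspace} for the generalised algorithm: Section~\ref{sec:machine} uses the fact that only the best successor is advised, whereas Section~\ref{sec:trap} does not.

A symmetric algorithm with a polynomial bound will have to make some switches that the current valuation of the opponent advises against. Whether a simple algorithm of this kind exists remains open.

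\end{document}
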